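# A short proof of the Werner–Ye formula for illumination surface bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Werner and Ye determined the volume growth of the illumination surface bodies of a $C^2_+$ convex body. We give a short proof of their theorem. It rests on one exact identity: in suitable coordinates, the part of the boundary illuminated from a point at distance $t$ is the set where the first-order Taylor remainder of the support function is less than $t$. The theorem then follows from Taylor's formula, Lebesgue differentiation and bounded convergence. A short additional argument removes the hypothesis that the weight is bounded below.

## 1. Introduction

Let $n\ge2$ and $d=n-1$. Let $K\subset\mathbb R^n$ be a convex body of class $C^2_+$, that is, $\partial K$ is $C^2$ and has Gauss curvature $\kappa>0$. Write $\mu$ for surface measure on $\partial K$, $|\cdot|$ for volume, $\omega_d$ for the volume of the unit ball in $\mathbb R^d$, and $[z,K]$ for the convex hull of $\{z\}\cup K$.

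The part of $\partial K$ *illuminated* from $z\in\mathbb R^n$ is
$$I(z)=\partial K\cap\overline{[z,K]\setminus K}.$$
For an integrable $f\ge0$ on $\partial K$ and $s\ge0$, the *illumination surface body* is
$$K^{f,s}=\{z\in\mathbb R^n: m(z)\le s\},\qquad\text{where}\quad m(z)=\int_{I(z)}f\,d\mu .$$
It need not be convex. The main theorem of Werner and Ye [9] is the following. It yields their geometric interpretations of the $L_p$ and mixed $p$-affine surface areas.

**Theorem 1** ([9, Theorem 4.1]). *Let $K$ be of class $C^2_+$. Let $f$ be integrable on $\partial K$, with $f\ge c$ almost everywhere for some constant $c>0$. Then*
$$\lim_{s\to0^+}\;2\,\omega_d^{2/d}\;\frac{|K^{f,s}|-|K|}{s^{2/d}}=\int_{\partial K}\frac{\kappa^{1/d}}{f^{2/d}}\,d\mu. \tag{1}$$

### Previous work

The only proof of Theorem 1 that I know is the original one, which uses seven lemmas [9, Lemmas 3.1–3.3 and 4.1–4.4]. It first studies the shape and boundary of $K^{f,s}$. It then estimates the radial function of $K^{f,s}$ by normalizing $K$ affinely at each boundary point and comparing it with inner and outer balls. The general scheme, a pointwise limit followed by dominated convergence, goes back to Schütt and Werner [6] and Werner [8]. We keep that scheme.

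Werner's illumination body [8] is defined by the volume of $[z,K]\setminus K$ instead of the measure of $I(z)$. Her formula for that body has recently been extended to continuous weights and projective geometries by Assouline, Besau and Werner [1], and to Riemannian manifolds by Assouline, Schütt and Werner [2]. These results concern a different construction, with exponent $2/(n+1)$, and do not contain Theorem 1. As in [2], we integrate along normals rather than along rays from the origin.

### What is new

The first contribution is the proof of Theorem 1 in Section 3. It is classical that illumination of a boundary point is decided by its supporting hyperplane (see, for example, [1]). We write this criterion in the central projection chart of the sphere of normals. There the sets illuminated from the points of a normal ray become exactly the sublevel sets of a single convex function; see (4). Such sets are called *sections* in Monge–Ampère theory. Both the pointwise limit and the uniform bound can be read off from this identity. The proof uses no result of [9], and the only structural property of $K^{f,s}$ it needs is measurability.

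The second contribution is that the lower bound on $f$ can be dropped. To my knowledge this has not been observed before.

**Theorem 2.** *For $K$ of class $C^2_+$, formula (1) holds for every integrable $f\ge0$, as an identity in $(0,\infty]$, with the convention $1/0=\infty$.*

## 2. Notation and standard facts

Let $S$ be the unit sphere of $\mathbb R^n$, with surface measure $\sigma$. Let $h(y)=\max_{p\in K}\langle p,y\rangle$ be the support function of $K$. It is convex and positively homogeneous of degree one. We use three textbook facts.

**(A) Normal coordinates** [5, §§1.2 and 2.5]. The function $h$ is $C^2$ on $\mathbb R^n\setminus\{0\}$. The map $x(u)=\nabla h(u)$ is a $C^1$ diffeomorphism from $S$ onto $\partial K$, inverse to the Gauss map. In particular, $\langle x(u),u\rangle=h(u)$. Its differential $A_u=D^2h(u)|_{u^\perp}$ is positive definite, and its Jacobian is
$$\rho(u)=\det A_u=1/\kappa(x(u)).$$
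Every point outside $K$ can be written uniquely as $x(u)+tu$ with $u\in S$ and $t>0$, and $x(u)$ is then its nearest point in $K$. Differentiating shows that $(u,t)\mapsto x(u)+tu$ has Jacobian $\det(A_u+t\,\mathrm{Id})$.

**(B) Central projection.** For $u\in S$, the map
$$\pi_u(w)=\frac{u+w}{\|u+w\|}$$
is a diffeomorphism from $u^\perp$ onto the open hemisphere centred at $u$. Its Jacobian is $(1+\|w\|^2)^{-n/2}$. We write $C(u,r)=\pi_u(\{\|w\|<r\})$ for the spherical cap with centre $u$ and angular radius $\arctan r$.

**(C) Lebesgue differentiation** [4, §3.4]. If $g\in L^1(S)$, then almost every $u\in S$ is a Lebesgue point of $g$:
$$\int_{C(u,r)}|g-g(u)|\,d\sigma=o(r^d)\qquad(r\to0).$$

From now on $g(u)=f(x(u))\,\rho(u)$. By (A), $g\in L^1(S)$, and $x$ carries the measure $g\,d\sigma$ to $f\,d\mu$.

## 3. Proof of Theorem 1

### Step 1. The illuminated set is a sublevel set

Put $V(z)=\{v\in S:\langle z,v\rangle>h(v)\}$. We claim that
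$$x(V(z))\subset I(z)\subset x\big(\overline{V(z)}\big). \tag{2}$$
If $v\in V(z)$, the half-open segment $(x(v),z]$ lies in $[z,K]\setminus K$, so $x(v)\in I(z)$. Conversely, let $p=x(v)+tv$ be a point of $[z,K]\setminus K$. Then $\langle p,v\rangle>h(v)$, which forces $\langle z,v\rangle>h(v)$. So the nearest point map of $K$ sends $[z,K]\setminus K$ into $x(V(z))$. This map is continuous and fixes $I(z)$ pointwise, and (2) follows.

The set $V(z)$ is the intersection of $S$ with an open convex cone, so its boundary in $S$ is $\sigma$-null. Hence
$$m(z)=\int_{V(z)}g\,d\sigma. \tag{3}$$
In particular $m=0$ on $K$. By Fatou's lemma $m$ is lower semicontinuous, so $K^{f,s}$ is measurable.

Now let $z=x(u)+tu$ with $t>0$, and write $V(u,t)$ and $m(u,t)$ for $V(z)$ and $m(z)$. Since $\langle z,v\rangle-h(v)\le t\langle u,v\rangle$, every $v\in V(u,t)$ satisfies $\langle u,v\rangle>0$ and so has the form $\pi_u(w)$ with $w\in u^\perp$. By homogeneity, $\pi_u(w)\in V(u,t)$ if and only if
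$$h(u+w)<\langle x(u)+tu,\,u+w\rangle=h(u)+\langle\nabla h(u),w\rangle+t.$$
That is,
$$\boxed{\,V(u,t)=\pi_u\big(\{\psi_u<t\}\big),\qquad \psi_u(w)=h(u+w)-h(u)-\langle\nabla h(u),w\rangle .\,} \tag{4}$$

### Step 2. Two applications of Taylor's formula

*A uniform bound.* The Hessian $D^2h$ is continuous and homogeneous of degree $-1$. It is therefore bounded on $\{\|y\|\ge1\}$, a set that contains every hyperplane $u+u^\perp$. So $\psi_u(w)\le R\|w\|^2$ for all $u\in S$ and $w\in u^\perp$, where $R>0$ depends only on $K$. By (4) and (B), for all $u\in S$ and $t>0$,
$$V(u,t)\supset C\big(u,\sqrt{t/R}\big),\qquad \sigma\Big(C\big(u,\sqrt{t/R}\big)\Big)\ge b\,\min(t,1)^{d/2}, \tag{5}$$
where $b=\omega_dR^{-d/2}(1+1/R)^{-n/2}$.

*The pointwise limit.* Fix $u$. We have $\psi_u(w)=\frac12\langle A_uw,w\rangle+o(\|w\|^2)$. The ellipsoid
$$E=\{w\in u^\perp:\tfrac12\langle A_uw,w\rangle<1\}$$
has $d$-dimensional volume $|E|=2^{d/2}\omega_d\,\rho(u)^{-1/2}$. For each $\delta\in(0,1)$ and all sufficiently small $t$,
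$$(1-\delta)\sqrt t\,E\subset\{\psi_u<t\}\subset(1+\delta)\sqrt t\,E .$$
Indeed, the expansion gives $\psi_u<t$ on the smaller ellipsoid and $\psi_u>t$ on the boundary of the larger one. The set $\{\psi_u<t\}$ is convex and contains $0$, so it cannot cross that boundary.

By (4) and (B), it follows that $t^{-d/2}\sigma(V(u,t))\to|E|$ as $t\to0$, and that $V(u,t)\subset C(u,r)$ with $r=O(\sqrt t)$. If $u$ is a Lebesgue point of $g$, then (3) and (C) give
$$m(u,t)=g(u)\,\sigma(V(u,t))+o(t^{d/2}).$$
Thus, for almost every $u$,
$$\lim_{t\to0^+}\frac{m(u,t)}{t^{d/2}}=L(u):=2^{d/2}\omega_d\,\rho(u)^{1/2}f(x(u)). \tag{6}$$

### Step 3. Integration

Put $\varepsilon=s^{2/d}$. Compute the volume of $K^{f,s}\setminus K$ in the coordinates (A), and substitute $t=\varepsilon\tau$:
$$\frac{|K^{f,s}|-|K|}{s^{2/d}}=\int_S\int_0^\infty\mathbf 1\big\{m(u,\varepsilon\tau)\le\varepsilon^{d/2}\big\}\,\det(A_u+\varepsilon\tau\,\mathrm{Id})\,d\tau\,d\sigma(u). \tag{7}$$
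By (6), $\varepsilon^{-d/2}m(u,\varepsilon\tau)\to L(u)\tau^{d/2}$ as $s\to0$. So for almost every $u$ and every $\tau\ne L(u)^{-2/d}$, the integrand tends to
$$\mathbf 1\{\tau<L(u)^{-2/d}\}\,\rho(u).$$
The integral of this limit is
$$\int_S L^{-2/d}\rho\,d\sigma=\frac1{2\,\omega_d^{2/d}}\int_{\partial K}\frac{\kappa^{1/d}}{f^{2/d}}\,d\mu. \tag{8}$$

It remains to justify passing to the limit. This is the only place where $f\ge c$ is used. By (3) and (5),
$$m(u,t)\ge a\,\min(t,1)^{d/2},\qquad a=b\,c\,\min_S\rho>0.$$
Hence, for $s<a$, the integrand in (7) vanishes unless $\varepsilon\tau<1$ and $\tau\le a^{-2/d}$. It is therefore bounded by $\max_u\det(A_u+\mathrm{Id})$ and supported in $S\times[0,a^{-2/d}]$. By bounded convergence, (7) tends to (8). This proves (1). $\qquad\blacksquare$

## 4. Proof of Theorem 2

Everything up to and including (8) holds for every integrable $f\ge0$, with $L(u)^{-2/d}=\infty$ where $L(u)=0$. If (8) is infinite, Fatou's lemma applied to (7) proves (1).

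Suppose that (8) is finite. Since $\rho$ is bounded above and away from zero, the function $\varphi=g^{-1/d}$ lies in $L^2(S)$. Let $M\varphi(u)$ be the supremum of the averages of $\varphi$ over caps centred at $u$. The Hardy–Littlewood maximal theorem [7, Chapter I] states that $M$ is bounded on $L^2(S)$, so $M\varphi\in L^2(S)$.

We bound averages of $g$ from below in terms of $M\varphi$. This device is familiar from the theory of the minimal operator of Cruz-Uribe and Neugebauer [3]. With $C=C(u,\sqrt{t/R})$, formulas (3) and (5) and Jensen's inequality give
$$m(u,t)\ \ge\ \int_C\varphi^{-d}\,d\sigma\ \ge\ \sigma(C)\left(\frac1{\sigma(C)}\int_C\varphi\,d\sigma\right)^{-d}.$$
Using the lower bound for $\sigma(C)$ in (5), we obtain
$$m(u,t)\ge\begin{cases} b\,t^{d/2}\,\big(M\varphi(u)\big)^{-d}, & t<1,\\[2pt] s_0:=b^{d+1}\,\|\varphi\|_{L^1(S)}^{-d}>0, & t\ge1.\end{cases}$$
So, for $s<s_0$, the integrand in (7) vanishes unless $\varepsilon\tau<1$ and $\tau\le b^{-2/d}(M\varphi(u))^2$. It is thus dominated by
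$$\max_{v\in S}\det(A_v+\mathrm{Id})\cdot\mathbf 1\big\{\tau\le b^{-2/d}(M\varphi(u))^2\big\}.$$
This function is integrable on $S\times(0,\infty)$ because $M\varphi\in L^2(S)$. Dominated convergence gives (1). $\qquad\blacksquare$

## 5. Consequences and comparison

**Mixed $p$-affine surface area.** Let $F$ be positive and continuous on $S$, and choose
$$f(x(u))=\rho(u)^{(d-1)/2}F(u)^{-d/2}.$$
The right side of (1) is then $\int_SF\,d\sigma$.

Let $K_1,\dots,K_n$ be $C^2_+$ bodies with the origin in their interiors, with support functions $h_i$ and curvature functions $\rho_i$. For real $p\ne-n$, the choice
$$F=\prod_{i=1}^n\big(h_i^{1-p}\rho_i\big)^{1/(n+p)}$$
gives the mixed $p$-affine surface area $as_p(K_1,\dots,K_n)$. Taking all $K_i=K$ gives the $L_p$ affine surface area of $K$, and taking $F=\rho$ gives its surface area. These are Corollaries 4.1 and 4.2 of [9].

**Comparison with the original proof.** The table shows what becomes of each ingredient of [9].

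| Ingredient in [9] | In the present proof |
|---|---|
| Lemmas 3.1–3.3: star-convexity, boundedness, closedness, continuity along rays, and $m=s$ on $\partial K^{f,s}$ | Measurability suffices, since (7) never refers to $\partial K^{f,s}$. |
| Affine normalization, approximating balls, and comparison of radial with normal light sources | Not needed, since (4) is exact. |
| Lemmas 4.1 and 4.2: two nicely shrinking families and the pointwise limit | The Taylor expansion of $\psi_u$. |
| Lemma 4.3: domination through Blaschke's rolling theorem and cone estimates | The bound $\psi_u(w)\le R\Vert w\Vert^2$. |
| Lemma 4.4: the radial formula for a difference of volumes | The change of variables (A). |
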